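\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\croc}[1]{\left\langle #1\right\rangle}
\def\eps{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Mirror Descent and Regularization Paths]{Mirror Descent, Regularization Paths and the Exact Rate of the Blahut--Arimoto Algorithm on a Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study mirror descent when the minimizers are at infinite Bregman distance from the initial point, as is typical for optimization over measures on a continuum. For multiplicative updates, the known bound on the error after $k$ steps is $O(\log k/k)$. We determine when the logarithm can be removed. For any mirror map, and under a sector condition on the objective, the error is $O(1/k)$ if and only if the error along the regularization path is $O(1/t)$. For the entropy and subanalytic data, $k$ times the error has a finite limit, without any uniqueness or non-degeneracy assumption on the minimizers. For the Gaussian channel with an arbitrary amplitude constraint, the Blahut--Arimoto iterates have a gap to capacity equivalent to $\kappa/k$, with $1/8\le\kappa\le1$. The logarithm is shown to be necessary for data of class $C^p$ and, for the accelerated method, even for analytic data. The proofs compare each iterate with an entropic equilibrium attached to its timescale, by means of relative entropy functions and convexity.
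\end{abstract}
\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
A \emph{multiplicative algorithm} for a convex function $F$ of a measure on a compact set $\Theta$ is a sequence of measures $(\mu_k)$ defined by
\begin{equation}\label{MD}
\mu_{k+1}(\diff x)=\frac1{Z_k}\exp\left(-F'(\mu_k)(x)\right)\mu_k(\diff x).
\end{equation}
The function $F'(\mu)$ is the first variation of $F$ at $\mu$. The constant $Z_k$ is a normalization when $F$ is minimized over probability measures, and $Z_k=1$ for non-negative measures. The step size is absorbed in $F$. This is mirror descent for the relative entropy $H$.

For example, let $W_x$ be the Gaussian density with mean $x$ and variance $1$, and $q_\mu=\int W_x\,\mu(\diff x)$. The capacity of the Gaussian channel with amplitude constraint $A$ is the maximum, over probability measures on $[-A,A]$, of the mutual information $I(\mu)=\int H(W_x|q_\mu)\,\mu(\diff x)$. For $F=-I$, Relation~\eqref{MD} is the Blahut--Arimoto algorithm,
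\begin{equation}\label{BA}
\mu_{k+1}(\diff x)=\frac1{Z_k}\exp\left(H(W_x|q_{\mu_k})\right)\mu_k(\diff x).
\end{equation}

Two features distinguish these algorithms from their versions on a finite set.
\begin{enumerate}
\item \textsc{Singular Minimizers.}\\
The initial measure $\mu_0$ has a density, whereas a minimizer $\mu_*$ is often a finite sum of Dirac masses. For the Gaussian channel this holds for every $A$, see Smith~\cite{Smith}. The usual bound $H(\mu_*|\mu_0)/k$ on the error is then infinite.
\item \textsc{Interacting Scales.}\\
The peaks of $\mu_k$ shrink at rates which differ from one peak to another. Their masses and shapes are coupled through the whole sum $F'(\mu_0)+\cdots+F'(\mu_{k-1})$, to which every earlier timescale contributes. Unless $F$ is linear, Laplace's method does not apply directly.
\end{enumerate}

\subsection{The Logarithmic Factor}
Let $g=F-\min F$ and $g_k=g(\mu_k)$. The \emph{free energy} is
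\[
\Phi(t)=\inf_\nu\left\{t\,g(\nu)+H(\nu|\mu_0)\right\},
\]
and the corresponding minimizers form the \emph{regularization path}. The classical analysis of mirror descent gives $kg_k\le\Phi(k)$. With Lipschitz data, a smoothing of $\mu_*$ shows that $\Phi(t)=O(\log t)$, hence $g_k=O(\log k/k)$, see Chizat~\cite{Chizat}. When the minimizers are sparse, $\Phi(t)$ is typically of order $\log t$, so that this argument cannot give more. To our knowledge it has remained open whether the logarithm belongs to the algorithm or to the proof, even for the example~\eqref{BA}.

We show that $g_k$ is governed by the \emph{increments} of $\Phi$ from one timescale to the next, rather than by its size. The answer to the question has four parts.
\begin{itemize}
\item Under a sector condition, satisfied by all smooth and strongly convex losses of linear observations, $g_k=O(1/k)$ holds if and only if $\Phi(2t)-\Phi(t)$ is bounded. This is true for every mirror map, in any dimension.
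\item For subanalytic data, the sequence $(kg_k)$ has a finite limit.
\item For the algorithm~\eqref{BA}, this limit exists and lies in $[1/8,1]$ for every $A$.
\item The logarithm is present for some fixed objectives of class $C^p$, for each $p$. For the accelerated method it is present for an analytic objective.
\end{itemize}

\subsection{Literature}
The closest work is Chizat~\cite{Chizat}. Following a strategy of Jacobs et al.~\cite{JLLO}, it establishes the rate $O(\log k/k)$ for~\eqref{MD} and the rate $O(\log k/k^2)$ for its acceleration. It also gives lower bounds for the majorant $\Phi(k)/k$ and, on particular examples, for the iterates. See Aubin-Frankowski et al.~\cite{AKL} for mirror descent over measures under relative smoothness. The rate $\log t/t$ also appears for selection equations in population dynamics, which are continuous time versions of~\eqref{MD}, see Jabin and Raoul~\cite{JR}, and Pouchol and Tr\'elat~\cite{PT}, who observe that it is almost optimal. For logarithmic barriers, De Marchi et al.~\cite{DMT} show that the rate $\log k/k$ is tight in the worst case for proximal mirror descent.

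For a channel with $m$ inputs, the algorithm of Arimoto~\cite{Arimoto} and Blahut~\cite{Blahut} has an error at most $(\log m)/k$. Its proximal interpretation is given in Matz and Duhamel~\cite{MD}. Nakagawa et al.~\cite{Nakagawa} investigate its asymptotic speed for finite alphabets. These estimates degenerate as $m$ gets large, and we know of no earlier exact rate for~\eqref{BA}.

Gradient methods have been compared with regularization paths for strongly convex objectives in Suggala et al.~\cite{SPR}, and for Euclidean least squares in Ali et al.~\cite{AKT}. We use the dual averaging formulation of Nesterov~\cite{Nesterov}, and the relative smoothness condition of Bauschke et al.~\cite{BBT} and Lu et al.~\cite{LFN}. Our Lyapunov functions are approximate duality gaps, in the spirit of Diakonikolas and Orecchia~\cite{DO}, but for the regularized problem. For a linear analytic objective, the limit of $kg_k$ is the classical exponent of a Laplace integral, see~\cite{AGV}. In the nonlinear case we rely on the theorem of Comte et al.~\cite{CLR} on volumes of subanalytic sets.

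\subsection{Outline of the Paper}
Section~\ref{Model} contains the definitions and the three main results, Theorems~\ref{ThComp}, \ref{ThLim} and~\ref{ThBA}. The rest of the paper is organized as follows.
\begin{enumerate}
\item Linear objectives, which provide the counterexamples, in Section~\ref{Linear};
\item The comparison with the regularization path in Section~\ref{Uniform};
\item The scaling properties of the free energy in Section~\ref{Free};
\item The identification of the limit of $(kg_k)$ in Section~\ref{Limit}. Each iterate is shown to be almost an equilibrium for a tilted free energy, and a convexity argument shows that the tilt vanishes in logarithmic time average;
\item The examples and the Gaussian channel in Section~\ref{Appl}.
\end{enumerate}

\section{The Model}\label{Model}
\subsection{Mirror Sequences}\label{Mirror}
Let $X$ be a convex subset of a real vector space and $F:X\to\R$ a convex function with a minimizer $x_*$. For $x\in X$, $F'(x)$ is a linear form such that, for $y\in X$, $\croc{F'(x),y-x}$ is the right derivative at $0$ of $s\mapsto F(x+s(y-x))$. We set
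\[
g(x)=F(x)-F(x_*),\qquad B(y,x)=F(y)-F(x)-\croc{F'(x),y-x}\ge0.
\]
By optimality and convexity,
\begin{equation}\label{Opt}
0\le\croc{F'(x_*),x-x_*}\le g(x),\qquad x\in X.
\end{equation}
Fix $x_0\in X$ and a function $\Omega:X\to[0,+\infty]$ with $\Omega(x_0)=0$. Define
\[
\Phi(t)=\inf_{x\in X}\{t\,g(x)+\Omega(x)\},\qquad t\ge0.
\]
This function is finite, concave and non-decreasing, and $\Phi(0)=0$.

\begin{definition}
A sequence $(x_k)$ in $X$ is a \emph{mirror sequence} if, for each $k\ge0$, $x_k$ minimizes on $X$ the function
\[
\Omega_k(x)=\Omega(x)+\sum_{j<k}\croc{F'(x_j),x-x_*},
\]
and the following step size condition holds:
\begin{equation}\label{Step}
B(x_{k+1},x_k)\le\Omega_k(x_{k+1})-\Omega_k(x_k).
\end{equation}
We write $g_k=g(x_k)$ and $J_k=\Omega_k(x_k)$.
\end{definition}
The point $x_*$ only contributes an additive constant to $\Omega_k$. This scheme is dual averaging. It coincides with mirror descent when $\Omega$ is the Bregman distance to $x_0$ of a Legendre function and the remaining constraints are affine equalities. The right-hand side of~\eqref{Step} is then the Bregman distance between successive iterates.

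We say that $F$ satisfies the \emph{sector condition} with constant $L$ if
\begin{equation}\label{Sector}
\left|\croc{F'(y)-F'(x_*),x-x_*}\right|\le2L\sqrt{g(x)g(y)},\qquad x,y\in X.
\end{equation}
Suppose, for instance, that $F(x)=\ell(x)+R(Tx)$, where $\ell$ is linear, $T$ is linear with values in a Hilbert space, and $R$ is $a$-strongly convex with a $b$-Lipschitz gradient on $T(X)$. Then $g(x)\ge a\|T(x-x_*)\|^2/2$, and~\eqref{Sector} holds with $L=b/a$. Nothing else is required of $T$, so that $F$ itself may be very degenerate.

\subsection{Notations and Subanalytic Data}\label{Not}
The letter $C$ denotes a finite constant which may change from line to line. Logarithms are natural. For measures $\nu$ and $\mu$, we write $\nu(f)=\int f\diff\nu$ and
\[
H(\nu|\mu)=\mu(f\log f-f+1)\quad\text{if }\nu=f\mu,
\]
with $H(\nu|\mu)=+\infty$ if $\nu$ has no density with respect to $\mu$.

The set $\Theta\subset\R^n$ is compact and subanalytic, of dimension $d\ge1$, and $\sigma$ is its $d$-dimensional Hausdorff measure. We assume that, for some $D$, every ball of $\Theta$ with radius $r\le1$ has measure at least $r^D/C$. Cubes, balls and compact analytic manifolds are examples. The probability measure $\mu_0$ has a continuous positive density with respect to $\sigma$. A function from $\Theta$ to a finite-dimensional space is \emph{tame} if it is continuous and its graph is subanalytic. Analytic functions and continuous semialgebraic functions are tame. By the \L ojasiewicz inequality, tame functions are H\"older continuous, see~\cite{BM}.

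For the algorithm~\eqref{MD} we take $\Omega=H(\cdot|\mu_0)$, and we assume that each $F'(\mu)$ is a continuous function on $\Theta$. There are two cases.
\begin{itemize}
\item $X=\mathcal P(\Theta)$, the set of probability measures. We set $h=F'(\mu_*)-\min F'(\mu_*)$.
\item $X$ is the set of non-negative measures with mass at most $M$, and $Z_k=1$. As in~\cite{Chizat}, the masses of the iterates are assumed to be bounded, and $M$ is larger than these masses and than $\mu_*(\Theta)$. We set $h=F'(\mu_*)$.
\end{itemize}
In both cases the optimality of $\mu_*$ gives
\[
h\ge0,\qquad\mu_*(h)=0,\qquad\croc{F'(\mu_*),\nu-\mu_*}=\nu(h).
\]
The iterates~\eqref{MD} satisfy $\Omega_k(\nu)-\Omega_k(\mu_k)=H(\nu|\mu_k)$. They therefore form a mirror sequence as soon as $B(\mu_{k+1},\mu_k)\le H(\mu_{k+1}|\mu_k)$ for all $k$. By Pinsker's inequality, this holds for smooth objectives when the step size is small enough, see~\cite[Section~3]{Chizat}.

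\begin{definition}
The objective $F$ is \emph{tame} if $h$ is tame and if there is a tame function $\psi$, with values in a Euclidean space, such that, with
\[
w(\nu)=\nu(\psi)-\mu_*(\psi),\qquad\gamma(\nu)=\nu(h)+|w(\nu)|^2,
\]
we have, for all $\mu,\nu\in X$,
\begin{equation}\label{Tame}
\left|\croc{F'(\mu),\nu-\mu_*}-\nu(h)-w(\mu)\cdot w(\nu)\right|
\le C\left(\gamma(\mu)\sqrt{\gamma(\nu)}+\sqrt{\gamma(\mu)}\,\gamma(\nu)\right).
\end{equation}
\end{definition}

\begin{proposition}\label{PropEx}
Let $F(\nu)=\nu(c)+R(\nu(\varphi))$, where $\varphi$ takes its values in a Hilbert space and $R$ is of class $C^2$, with a Hessian which is positive definite and Lipschitz on $\{\nu(\varphi):\nu\in X\}$. Then $F$ is tame in each of the following cases:
\begin{enumerate}
\item the Hilbert space has finite dimension, and $c$ and $\varphi$ are tame;
\item $c$ and $\varphi$ are analytic near $\Theta$, and $h$ has finitely many zeros in $\Theta$.
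\end{enumerate}
\end{proposition}
The proof is in Section~\ref{Appl}. The first case includes sparse deconvolution from finitely many Fourier coefficients, and two-layer ReLU networks on a finite sample with the square or logistic loss. A penalty on the total mass is part of $c$. Signed weights are obtained with two copies of $\Theta$.

\subsection{The Convergence Results}
The first theorem holds in the general setting of Section~\ref{Mirror}.
\begin{theorem}\label{ThComp}
Let $(x_k)$ be a mirror sequence.
\begin{enumerate}
\item If $F(x)=\ell(x)+\|Tx-y\|^2/2$, with $\ell$ linear and $T$ linear with values in a Hilbert space, then, for $n\ge1$,
\begin{equation}\label{Quad}
\frac{n(n+1)}2\,g_n\le\sum_{k=1}^nk\,g_k\le\sum_{k=1}^nk\left(\Phi(k)-\Phi(k-1)\right).
\end{equation}
\item If $F$ satisfies~\eqref{Sector}, then, with $K=1+4L^2$ and $\beta=1/(8K)$,
\begin{equation}\label{Hardy}
\sum_{k=1}^n(k+2)^\beta g_k\le2g_0+4\sum_{k=0}^n(k+2)^\beta\left(\Phi(Kk+K)-\Phi(Kk)\right).
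\end{equation}
\item If $F$ satisfies~\eqref{Sector}, then $g_k=O(1/k)$ if and only if
\begin{equation}\label{Doub}
\sup_{t\ge0}\left(\Phi(2t)-\Phi(t)\right)<+\infty.
\end{equation}
\end{enumerate}
\end{theorem}
If $x(t)$ attains the infimum defining $\Phi(t)$, using it as a competitor at $2t$ and at $t/2$ gives
\[
\Phi(2t)-\Phi(t)\le t\,g(x(t))\le2\left(\Phi(t)-\Phi(t/2)\right).
\]
Condition~\eqref{Doub} thus says that the regularization path has error $O(1/t)$. For example, if $\Omega$ is a self-concordant barrier with parameter $\vartheta$, the standard estimate $g(x(t))\le\vartheta/t$ for the central path shows that~\eqref{Doub} holds automatically.

\begin{theorem}\label{ThLim}
If $F$ is tame and the iterates~\eqref{MD} form a mirror sequence, then the limits
\[
\lambda=\lim_{t\to+\infty}\frac{\Phi(t)}{\log t}\qquad\text{and}\qquad
\kappa=\lim_{k\to+\infty}k\left(F(\mu_k)-\min F\right)
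\]
exist, are finite, and $\lambda/2\le\kappa\le\lambda$. Furthermore:
\begin{enumerate}
\item $\kappa=\lambda/2$ if $h\equiv0$, and $\kappa=\lambda$ if $F$ is linear;
\item $\lambda=0$ if some minimizer has finite relative entropy with respect to $\mu_0$;
\item $\lambda>0$ if $\sigma(h=0)=0$ and the null measure is not a minimizer.
\end{enumerate}
\end{theorem}

For the Gaussian channel, let $\mathsf C_A$ be the capacity and $\mu_*$ an optimal input distribution. In this case $h(x)=\mathsf C_A-H(W_x|q_{\mu_*})$.
\begin{theorem}\label{ThBA}
For every $A>0$ and every $\mu_0$ with a continuous positive density on $[-A,A]$, the Blahut--Arimoto iterates~\eqref{BA} satisfy
\[
\lim_{k\to+\infty}k\left(\mathsf C_A-I(\mu_k)\right)=\kappa\in[1/8,1].
\]
Suppose in addition that every zero of $h$ in $[-A,A]$ is an atom of $\mu_*$, that $h''>0$ at the interior zeros, and that $h'\ne0$ at the zeros on the boundary. Then
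\[
\kappa=\frac{1+\mu_*(\{-A,A\})}2.
\]
\end{theorem}
We do not treat proximal steps with a non-smooth term, such as soft thresholding. Theorems~\ref{ThLim} and~\ref{ThBA} are asymptotic statements for a fixed instance, and give no bound on the time needed to reach this regime.

\section{Linear Objectives}\label{Linear}
In this section $X=\mathcal P(\Theta)$, $\mu_0$ is uniform and $F(\nu)=\nu(c)$, with $\min c=0$. Conditions~\eqref{Step} and~\eqref{Sector} hold trivially, and $\mu_k=\pi_k$, where $\pi_t$ is the probability measure proportional to $e^{-tc}\mu_0$. We first show that tameness cannot be replaced by smoothness in Theorem~\ref{ThLim}.

\begin{proposition}
Let $\Theta=[0,1]$. For every integer $p\ge1$, there is a function $c$ of class $C^p$ for which $\limsup kg_k/\log k>0$. There is also a function $c$ of class $C^\infty$ for which $\limsup kg_k=+\infty$.
\end{proposition}
\begin{proof}
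Let $c_0(x)=x^{p+1}$ in the first case and $c_0(x)=e^{-1/x}$ in the second. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[1,2]$ and supported in $(1/2,3)$. Take positive decreasing sequences $(a_j)$ and $(\delta_j)$ with $a_1\le1/3$, $a_{j+1}\le a_j/6$ and $\delta_j\le c_0(a_j/2)$, and set
\[
c(x)=c_0(x)+\sum_{j\ge1}\zeta(x/a_j)\left(\delta_j-c_0(x)\right).
\]
The terms of the sum have disjoint supports. Near $0$, the $i$th derivative of $c$ is $O(x^{p+1-i})$ in the first case and $O(x^{-2i}e^{-1/x})$ in the second. Hence $c$ has the required regularity, and $\min c=c(0)=0$.

We have $c=\delta_j$ on $[a_j,2a_j]$, and the set $\{c<\delta_j\}$ is contained in $[0,l_j]$, where $l_j=\max(c_0^{-1}(\delta_j),3a_{j+1})$. Consequently, for all $k$ and $j$,
\begin{equation}\label{Plateau}
g_k\ge\delta_j\,\pi_k(c\ge\delta_j)\ge\delta_j\left(1-\frac{l_j}{a_j}e^{k\delta_j}\right).
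\end{equation}
In the first case, let $N=p+1$, let $k_1$ be a large integer, and
\[
k_{j+1}=k_j^5,\qquad a_j=k_j^{-1/(4N)},\qquad\delta_j=\frac{\log k_j}{2Nk_j}.
\]
Then $l_j=O((\log k_j/k_j)^{1/N})$ and $e^{k_j\delta_j}/a_j=k_j^{3/(4N)}$, so that $g_{k_j}\ge(1-o(1))\delta_j$.

In the second case, let $a_1=1/3$, $a_{j+1}=a_je^{-2j}/6$ and $\delta_j=j/k_j$. The integers $k_j$ are chosen successively, large enough for the conditions on $(\delta_j)$ to hold and for $c_0^{-1}(\delta_j)\le a_je^{-2j}$. Relation~\eqref{Plateau} gives $k_jg_{k_j}\ge j(1-e^{-j})$.
\end{proof}

We turn to the accelerated method, Algorithm~2 of~\cite{Chizat}, with step size $\eta>0$. Let $\tau_0=1$ and let $\tau_{k+1}>0$ solve $\tau_{k+1}^{-2}-\tau_{k+1}^{-1}=\tau_k^{-2}$. For a linear objective the method starts from $\nu_0=\bar\nu_0=\mu_0$, updates
\[
\nu_{k+1}\propto e^{-\eta c/\tau_k}\nu_k,\qquad\bar\nu_{k+1}=(1-\tau_k)\bar\nu_k+\tau_k\nu_{k+1},
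\]
and returns $\bar\nu_k$.
\begin{proposition}
If $\Theta$ is the unit circle and $c(x)=1-\cos x$, then $g(\bar\nu_k)\sim4\log k/(\eta k^2)$.
\end{proposition}
\begin{proof}
Let $t_0=0$ and $t_{k+1}=\eta/\tau_k^2$. Then $t_{k+1}-t_k=\eta/\tau_k$, and therefore
\[
\nu_k=\pi_{t_k},\qquad\bar\nu_k=\frac1{t_k}\sum_{j=1}^k(t_j-t_{j-1})\pi_{t_j}.
\]
Since $1/\tau_{k+1}-1/\tau_k\to1/2$, we have $t_k\sim\eta k^2/4$. Laplace's method gives $\pi_t(c)\sim1/(2t)$, hence $\bar\nu_k(c)\sim(\log t_k)/(2t_k)$.
\end{proof}

\section{Uniform Estimates for Mirror Sequences}\label{Uniform}
This section proves Theorem~\ref{ThComp}. The quantity $J_k$ increases by at least $g_{k+1}$ at each step. We show that it stays close to the free energy, because their difference, suitably corrected, contracts by a constant factor each time $k$ doubles.

\begin{lemma}
For a mirror sequence and $k\ge0$,
\begin{equation}\label{Incr}
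0\le\croc{F'(x_k),x_k-x_*}-(J_{k+1}-J_k)\le g_k-g_{k+1}.
\end{equation}
In particular $(g_k)$ is non-increasing and
\begin{equation}\label{Gain}
J_{k+1}-J_k\ge g_{k+1}+B(x_*,x_k).
\end{equation}
\end{lemma}
\begin{proof}
The middle term of~\eqref{Incr} is $\Omega_{k+1}(x_k)-\Omega_{k+1}(x_{k+1})$, which is non-negative. By~\eqref{Step} it is at most
\[
-B(x_{k+1},x_k)-\croc{F'(x_k),x_{k+1}-x_k}=g_k-g_{k+1}.
\]
Relation~\eqref{Gain} follows from $\croc{F'(x_k),x_k-x_*}=g_k+B(x_*,x_k)$.
\end{proof}

\subsection{Quadratic Objectives}
Let $w(x)=T(x-x_*)$, $w_k=w(x_k)$ and $\theta_k=w_0+\cdots+w_{k-1}$. We have
\begin{align*}
g(x)&=\croc{F'(x_*),x-x_*}+\|w(x)\|^2/2,\\
\croc{F'(x_j),x-x_*}&=\croc{F'(x_*),x-x_*}+\croc{w_j,w(x)},
\end{align*}
and therefore, for $k\ge1$,
\[
\Omega(x)+kg(x)+\frac{\|\theta_k\|^2}{2k}=\Omega_k(x)+\frac k2\left\|w(x)-\frac{\theta_k}k\right\|^2.
\]
The infimum of the right-hand side is at least $J_k$, and at most its value at $x_k$. Hence $\Delta_k=\Phi(k)-J_k+\|\theta_k\|^2/(2k)$ satisfies
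\[
0\le\Delta_k\le\frac k2\left\|w_k-\frac{\theta_k}k\right\|^2.
\]
We now use~\eqref{Gain}, where $B(x_*,x_k)=\|w_k\|^2/2$, and the identity
\[
\frac{\|\theta_k\|^2}k+\|w_k\|^2-\frac{\|\theta_k+w_k\|^2}{k+1}=\frac k{k+1}\left\|w_k-\frac{\theta_k}k\right\|^2.
\]
They give
\[
\Delta_{k+1}-\Delta_k\le\Phi(k+1)-\Phi(k)-g_{k+1}-\frac{\Delta_k}{k+1},
\]
that is,
\[
(k+1)\Delta_{k+1}-k\Delta_k\le(k+1)\left(\Phi(k+1)-\Phi(k)-g_{k+1}\right).
\]
Since $J_0=0$, Relation~\eqref{Gain} also gives $\Delta_1\le\Phi(1)-g_1$. Summing these inequalities and using $\Delta_n\ge0$, we obtain the second inequality of~\eqref{Quad}. The first one follows from the monotonicity of $(g_k)$.

\subsection{The General Case}
Assume~\eqref{Sector} and define, for $k\ge1$,
\[
b_k=\frac1k\Big(\sum_{j<k}\sqrt{g_j}\Big)^2,\qquad\Delta_k=\Phi(Kk)-J_k+g_k+\frac{b_k}4.
\]
For $x\in X$, the sector condition gives
\[
\Big|\sum_{j<k}\croc{F'(x_j)-F'(x_*),x-x_*}\Big|\le2L\sqrt{kb_kg(x)}\le4L^2kg(x)+\frac{b_k}4.
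\]
With Relation~\eqref{Opt}, we get
\[
\Omega(x)-(K-1)kg(x)-\frac{b_k}4\le\Omega_k(x)\le\Omega(x)+Kkg(x)+\frac{b_k}4.
\]
Taking the infimum in the right inequality yields $J_k\le\Phi(Kk)+b_k/4$. The left inequality at $x_k$ yields $\Phi(Kk)\le J_k+(2K-1)kg_k+b_k/4$. Thus
\begin{equation}\label{DeltaB}
0\le\Delta_k\le2Kkg_k+\frac{b_k}2.
\end{equation}
On the other hand,
\[
(k+1)(b_{k+1}-b_k)=-b_k+2\sqrt{kb_kg_k}+g_k\le-\frac{b_k}2+2(k+1)g_k.
\]
Let $d_k=\Phi(Kk+K)-\Phi(Kk)$. From Relations~\eqref{Gain} and~\eqref{DeltaB},
\[
\Delta_{k+1}-\Delta_k\le d_k-\frac{g_k}2-\frac{b_k}{8(k+1)}\le d_k-\frac{g_k}4-\frac\beta{k+1}\Delta_k.
\]
Since $(k+2)^\beta(1-\beta/(k+1))\le(k+1)^\beta$, this implies
\[
(k+2)^\beta\Delta_{k+1}-(k+1)^\beta\Delta_k\le(k+2)^\beta\left(d_k-\frac{g_k}4\right).
\]
We sum over $1\le k\le n$, and use $\Delta_{n+1}\ge0$ and $\Delta_1\le d_0+g_0/4$. This proves~\eqref{Hardy}.

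If~\eqref{Doub} holds, the concavity of $\Phi$ gives $d_k\le2(\Phi(Kk)-\Phi(Kk/2))/k=O(1/k)$. The right-hand side of~\eqref{Hardy} is then $O(n^\beta)$. Its left-hand side is at least $n^{1+\beta}g_n/2$, hence $g_n=O(1/n)$.

Conversely, assume that $g_k=O(1/k)$. Then $(b_k)$ is bounded and, by~\eqref{DeltaB}, so is $(\Phi(Kk)-J_k)$. Relations~\eqref{Opt}, \eqref{Sector} and~\eqref{Incr} give $J_{k+1}-J_k\le(1+2L)g_k$. It follows that $\Phi(4Kk)-\Phi(Kk)$ is bounded, which implies~\eqref{Doub} since $\Phi$ is non-decreasing. Theorem~\ref{ThComp} is proved.

\section{The Free Energy of a Tame Objective}\label{Free}
From now on we are in the setting of Section~\ref{Not}.

\subsection{Some Tame Geometry}
A set or a function is \emph{definable} if it is definable in the o-minimal structure $\R_{\rm an,exp}$, see~\cite{vdDM}. This class contains the globally subanalytic functions and the exponential, and it is stable under first order constructions, such as suprema. A definable function of one variable is eventually $C^1$ and monotone. The members of a definable family of subsets of $\R$ have a bounded number of connected components. If they are bounded, their lengths therefore form a definable function. We also use two results on globally subanalytic functions.
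\begin{enumerate}
\item \textsc{Preparation}~\cite{Par,LR}. If $V(p,s)$ is globally subanalytic, with $s\in\R$, then its domain has a finite partition into globally subanalytic sets, on each of which $V(p,s)=a(p)|s-b(p)|^qU(p,s)$, with $q$ rational and $1/2\le U\le2$.
\item \textsc{Volumes}~\cite{CLR}. For a globally subanalytic family of bounded sets of dimension at most $l$, the $l$-dimensional volume is a polynomial in finitely many positive globally subanalytic functions of the parameters and in their logarithms.
\end{enumerate}
We call a function \emph{almost definable} if it is a uniform limit of definable functions.

\begin{lemma}\label{LemOne}
Let $f$ be almost definable on $[1,+\infty)$. If $f$ is bounded, it has a limit at infinity. If $f(t)=O(\log t)$, then $f(t)/\log t$ has a limit $\lambda$, and $f(\rho t)-f(t)\to\lambda\log\rho$ for each $\rho>0$.
\end{lemma}
\begin{proof}
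Let $f_\eps$ be definable with $|f-f_\eps|\le\eps$. In the first case $f_\eps$ converges, so that $\limsup f-\liminf f\le2\eps$. In the second case $tf_\eps'(t)$ has a limit in $[-\infty,+\infty]$. By integration this limit is also that of $f(t)/\log t$, so it is finite and independent of $\eps$. Calling it $\lambda$, we have $f_\eps(\rho t)-f_\eps(t)\to\lambda\log\rho$. Let $\eps$ go to $0$.
\end{proof}

\begin{lemma}\label{LemLap}
If $f:\Theta\to\R^l$ is tame, then $\theta\mapsto\log\mu_0(e^{-\theta\cdot f})$ is almost definable on $\R^l$.
\end{lemma}
\begin{proof}
By the Weierstrass theorem, we may assume that the density of $\mu_0$ is a positive polynomial. The function $V(\theta,s)=\mu_0(\theta\cdot f\le s)$ is then the $(d+1)$-dimensional volume of the region under its graph above $\{\theta\cdot f\le s\}$. Hence
\[
V=P(A_1,\ldots,A_r,\log A_1,\ldots,\log A_r),
\]
where $P$ is a polynomial and the $A_i(\theta,s)$ are positive and globally subanalytic.

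Say that a family of functions of $s$ is \emph{moderate} if there is $C$ such that, for each member $v$, every bounded interval $I$ contains an interval $I'$ with $|I'|\ge|I|/C$ and $\sup_{I'}|v|\le C\inf_{I'}|v|$. A globally subanalytic family is moderate. Indeed, the sets of the preparation theorem and the points $b(p)$ cut $I$ into a bounded number of intervals. On the middle third of the longest one, $|s-b(p)|$ varies by a factor of at most $2$.

We claim that $V$ is moderate. Applying the above property to $A_1,\ldots,A_r$ in turn, we find an interval $I'\subset I$ with $|I'|\ge|I|/C_0$, and numbers $a_i>0$, such that $A_i/a_i\in[1/C_0,C_0]$ on $I'$. The constant $C_0$ depends neither on $\theta$ nor on $I$. Let $\mathrm{Log}$ be equal to $\log$ on $[1/C_0,C_0]$ and to $0$ elsewhere. On $I'$, the function $V(\theta,\cdot)$ agrees with the member $b_i=\log a_i$ of the family
\[
s\mapsto P\big((A_i(\theta,s))_i,\ (b_i+\mathrm{Log}(A_i(\theta,s)/a_i))_i\big).
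\]
With $\theta$, $(a_i)$ and $(b_i)$ as independent parameters, this family is globally subanalytic, hence moderate. The claim follows.

Define
\[
S(\theta)=\sup_se^{-s}V(\theta,s),\qquad m(\theta,y)=\left|\{s:e^{-s}V(\theta,s)\ge yS(\theta)\}\right|,\quad0<y\le1.
\]
These functions are finite and definable, and $S>0$. Fubini's theorem gives
\[
\mu_0(e^{-\theta\cdot f})=\int_\R e^{-s}V(\theta,s)\diff s=S(\theta)\int_0^1m(\theta,y)\diff y.
\]
The last integral is at least $1$, since $V$ is non-decreasing in $s$. The set defining $m(\theta,y)$ has a bounded number of components. If $I$ is one of them and $I'\subset I$ is given by the claim, a comparison of the two ends of $I'$ gives $y\le Ce^{-|I'|}$. Hence $m(\theta,y)\le C(1+\log(1/y))$, uniformly in $\theta$. As $m$ is non-increasing in $y$,
\[
0\le\int_0^1m(\theta,y)\diff y-\frac1N\sum_{i=1}^Nm(\theta,i/N)\le\int_0^{1/N}m(\theta,y)\diff y\le C\,\frac{1+\log N}N.
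\]
The Riemann sums are definable, and the lemma follows by taking logarithms.
\end{proof}

\subsection{A Scaling Relation}
Until the end of Section~\ref{Limit}, $F$ is tame. Note that $\gamma$ is bounded on $X$.
\begin{lemma}\label{LemGap}
For $\nu\in X$ we have $\gamma(\nu)/C\le g(\nu)\le C\gamma(\nu)$ and
\begin{equation}\label{GapExp}
g(\nu)=\gamma(\nu)-\frac12|w(\nu)|^2+O\big(\gamma(\nu)^{3/2}\big).
\end{equation}
Moreover $F$ satisfies the sector condition.
\end{lemma}
\begin{proof}
Let $\nu_s=\mu_*+s(\nu-\mu_*)$ for $0\le s\le1$. Then $w(\nu_s)=sw(\nu)$ and $s^2\gamma(\nu)\le\gamma(\nu_s)\le s\gamma(\nu)$. Integrating~\eqref{Tame}, with $\mu=\nu_s$, over $s$ gives~\eqref{GapExp} and the upper bound. For a small $s>0$ independent of $\nu$, Relation~\eqref{GapExp} gives $g(\nu_s)\ge\gamma(\nu_s)/4$. By convexity, $g(\nu)\ge g(\nu_s)/s\ge s\gamma(\nu)/4$. The sector condition now follows from~\eqref{Tame}.
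\end{proof}

For $t>0$ and a vector $\xi$, we introduce the \emph{tilted free energy}
\[
E_t(\nu,\xi)=t\gamma(\nu)+\sqrt t\,\xi\cdot w(\nu)+H(\nu|\mu_0),\qquad\Psi(t,\xi)=\inf_{\nu\in X}E_t(\nu,\xi),
\]
and we write $\Psi(t)=\Psi(t,0)$.

\begin{proposition}\label{PropFree}
There exist $\lambda\ge0$ and a concave function $\chi$ of class $C^1$, with $\chi(0)=0$ and $\xi\mapsto\chi(\xi)+|\xi|^2/4$ convex, such that the following holds as $t\to+\infty$, uniformly for $\xi$ in bounded sets.
\begin{enumerate}
\item $\Psi(t,\xi)-\Psi(t)\to\chi(\xi)$.
\item $\Psi(\rho t,\xi)-\Psi(t,\xi)\to\lambda\log\rho$ for each $\rho>0$.
\item $\Psi(t)/\log t\to\lambda$ and $t(\Psi(t+1)-\Psi(t))\to\lambda$.
\item $t\gamma(\nu)=O(1)$, uniformly over all $\nu$ such that $E_t(\nu,\xi)\le\Psi(t,\xi)+1$.
\end{enumerate}
If $h$ and $\psi$ are $\alpha$-H\"older, then $\lambda\le D\mu_*(\Theta)/\alpha$.
\end{proposition}
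\begin{proof}
We first show that $\Psi$ is almost definable. For an admissible mass $m>0$, the infimum of $E_t(\nu,\xi)$ over measures of mass $m$ is
\begin{equation}\label{Dual}
m\log m-m+1+\sup_u\left\{-m\log\mu_0\big(e^{-th-\sqrt t\,u\cdot\psi}\big)-\sqrt t\,u\cdot\mu_*(\psi)-\frac{|u-\xi|^2}4\right\}.
\end{equation}
Indeed, $|v|^2+\xi\cdot v\ge u\cdot v-|u-\xi|^2/4$, with equality when $v=(u-\xi)/2$. With $v=\sqrt t\,w(\nu)$, the Gibbs variational principle shows that~\eqref{Dual} is a lower bound. The function in braces is smooth and strongly concave. At its maximizer $u$, the measure $\nu$ of mass $m$ proportional to $e^{-th-\sqrt t\,u\cdot\psi}\mu_0$ satisfies $\sqrt t\,w(\nu)=(u-\xi)/2$, so that the bound is attained. Now $\Psi(t,\xi)$ is the value of~\eqref{Dual} at $m=1$, or its infimum over $0<m\le M$. Since $m$ is bounded, Lemma~\ref{LemLap} shows that $\Psi$ is almost definable.

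Next, spread the mass of $\mu_*$ at each point $x$ according to $\mu_0$ conditioned on the ball with center $x$ and radius $r\le1$. The resulting measure $\nu$ has a density at most $Cr^{-D}$, and $\gamma(\nu)\le Cr^\alpha$. With $r=t^{-1/\alpha}$, we get
\[
0\le\Psi(t)\le\frac{D\mu_*(\Theta)}\alpha\log t+C,\qquad t\ge1.
\]
Lemma~\ref{LemOne} gives the existence of $\lambda$, its upper bound, and (2) for $\xi=0$. As $\Psi$ is concave, for $\rho>1$ and $t$ large,
\[
\frac{\Psi(\rho t)-\Psi(t)}{\rho-1}\le t(\Psi(t+1)-\Psi(t))\le\frac{\Psi(t)-\Psi(t/\rho)}{1-1/\rho}.
\]
Letting $t\to+\infty$ and then $\rho\to1$ completes the proof of (3).

The inequality $|\sqrt t\,\xi\cdot w(\nu)|\le(t\gamma(\nu)+|\xi|^2)/2$ shows that
\[
\Psi(t/2)-|\xi|^2/2\le\Psi(t,\xi)\le\Psi(2t)+|\xi|^2/2.
\]
For fixed $\xi$, the function $\Psi(t,\xi)-\Psi(t)$ is thus bounded, and it has a limit $\chi(\xi)$ by Lemma~\ref{LemOne}. It is concave in $\xi$, so that the convergence is locally uniform and $\chi$ is concave. This proves (1) and (2). The function
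\[
E_t(\nu,\xi)+|\xi|^2/4=t\nu(h)+|\sqrt t\,w(\nu)+\xi/2|^2+H(\nu|\mu_0)
\]
is jointly convex in $(\nu,\xi)$. Therefore $\chi(\xi)+|\xi|^2/4$ is convex. A concave function with this property is differentiable, hence of class $C^1$. Finally, (4) follows from
\[
E_t(\nu,\xi)\ge t\gamma(\nu)/4+\Psi(t/4)-|\xi|^2/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemPos}
Let $f\ge0$ be a continuous function such that $\nu(f)\le C\sqrt{\gamma(\nu)}$ for $\nu\in X$, and let $m_*$ be the smallest mass of a minimizer. If $\mu_0(f\le s)=O(s^\delta)$ as $s\to0$, then $\lambda\ge m_*\delta/2$. Such a $\delta>0$ exists if $f$ is tame and $\sigma(f=0)=0$.
\end{lemma}
\begin{proof}
Let $\nu_t$ satisfy $E_t(\nu_t,0)\le\Psi(t)+1$, and let $m_t$ be its mass. By Proposition~\ref{PropFree}(4), $\sqrt t\,\nu_t(f)$ is bounded and the weak limit points of $(\nu_t)$ are minimizers. Hence $\liminf m_t\ge m_*$. The Gibbs variational principle gives
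\[
\Psi(t)+1\ge H(\nu_t|\mu_0)\ge-\sqrt t\,\nu_t(f)-m_t\log\mu_0\big(e^{-\sqrt tf}\big)\ge\frac{m_t\delta}2\log t-C.
\]
If $f$ is tame, the theorem on volumes shows that, for small $s$, $\sigma(f\le s)$ is a polynomial in $\log s$ whose coefficients are Puiseux series in $s$. If it tends to $0$, all the powers of $s$ which appear are positive. This gives the last assertion.
\end{proof}

\section{Identification of the Limiting Constant}\label{Limit}
By Lemma~\ref{LemGap}, $\Psi(t/C)\le\Phi(t)\le\Psi(Ct)$. Proposition~\ref{PropFree} shows that $\Phi(t)/\log t\to\lambda$ and that Condition~\eqref{Doub} holds. By Theorem~\ref{ThComp},
\[
\gamma_k=\gamma(\mu_k)=O(1/k).
\]
The following scaled sequences are therefore bounded:
\[
v_k=\sqrt k\,w(\mu_k),\qquad u_k=\frac1{\sqrt k}\sum_{j<k}w(\mu_j),\qquad\xi_k=u_k-2v_k.
\]

\subsection{A Local Equilibrium}
We show that $\mu_k$ almost minimizes $E_k(\cdot,\xi_k)$, and we write the corresponding first order conditions.
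\begin{proposition}\label{PropLoc}
As $k\to+\infty$,
\begin{align}
J_k&=\Psi(k)+\chi(\xi_k)+|v_k|^2+o(1),\label{LocJ}\\
v_k&=\nabla\chi(\xi_k)+o(1),\label{Locv}\\
k\gamma_k&=\lambda-\xi_k\cdot v_k/2+o(1).\label{Vir}
\end{align}
\end{proposition}
\begin{proof}
Summing~\eqref{Tame} over $\mu=\mu_j$, $j<k$, we get
\[
\Omega_k(\nu)=H(\nu|\mu_0)+k\nu(h)+\sqrt k\,u_k\cdot w(\nu)+e_k(\nu),
\]
where, for $k\ge2$,
\[
|e_k(\nu)|\le C\left(\sqrt{\gamma(\nu)}\log k+\sqrt k\,\gamma(\nu)\right)\le C\,\frac{\log k}{\sqrt k}\left(1+k\gamma(\nu)\right).
\]
By the definition of $\xi_k$, this can be written as
\[
E_k(\nu,\xi_k)=\Omega_k(\nu)+\big|\sqrt k\,w(\nu)-v_k\big|^2-|v_k|^2-e_k(\nu).
\]
For $\nu=\mu_k$, the right-hand side is $J_k-|v_k|^2+o(1)$. By Proposition~\ref{PropFree}(4), the infimum defining $\Psi(k,\xi_k)$ can be restricted to measures with $k\gamma(\nu)\le C$. For those measures the right-hand side is at least $J_k-|v_k|^2-o(1)$, because $\Omega_k\ge J_k$. Hence
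\[
E_k(\mu_k,\xi_k)=\Psi(k,\xi_k)+o(1)=J_k-|v_k|^2+o(1),
\]
which gives~\eqref{LocJ}.

Consider a subsequence along which $(\xi_k,v_k,k\gamma_k)$ converges to $(\xi,v,a)$. Using $\mu_k$ as a competitor for $\Psi(k,\xi_k+\zeta)$ and for $\Psi(\rho k,\xi_k)$, we obtain, for all $\zeta$ and all $\rho>0$,
\[
\chi(\xi+\zeta)-\chi(\xi)\le\zeta\cdot v,\qquad\lambda\log\rho\le(\rho-1)a+(\sqrt\rho-1)\,\xi\cdot v.
\]
These are equalities at $\zeta=0$ and at $\rho=1$. Differentiating there gives $v=\nabla\chi(\xi)$ and $\lambda=a+\xi\cdot v/2$. As the sequences are bounded, Relations~\eqref{Locv} and~\eqref{Vir} follow.
\end{proof}

\subsection{The Tilt Vanishes}
The next result says that the occupation measure of $(\xi_k)$, in logarithmic time, concentrates at $0$.
\begin{proposition}\label{PropTilt}
For each $\rho>1$,
\[
\lim_{k\to+\infty}\sum_{k\le j<\rho k}\frac{|\xi_j|^2}j=0.
\]
\end{proposition}
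\begin{proof}
By~\eqref{Tame}, $\croc{F'(\mu_k),\mu_k-\mu_*}=\gamma_k+O(k^{-3/2})$. Relation~\eqref{Incr} then shows that the series with general term $J_{k+1}-J_k-\gamma_k$ converges. There is thus a constant $c_*$ such that $J_k=c_*+\sum_{j<k}\gamma_j+o(1)$. Define
\[
\Delta_k=\Psi(k)-c_*-\sum_{j<k}\gamma_j+\frac{|u_k|^2}4.
\]
Since $|u_k|^2/4-|v_k|^2=|\xi_k|^2/4+\xi_k\cdot v_k$, Relations~\eqref{LocJ} and~\eqref{Locv} give
\[
\Delta_k=G(\xi_k)+o(1),\qquad G(\xi)=\frac{|\xi|^2}4+\xi\cdot\nabla\chi(\xi)-\chi(\xi).
\]
The convexity of $\chi(\xi)+|\xi|^2/4$ gives $G\ge0$, and the concavity of $\chi$ gives $G(\xi)\le|\xi|^2/4$.

From $\sqrt{k+1}\,u_{k+1}=\sqrt k\,u_k+v_k/\sqrt k$, we have
\[
k\left(|u_{k+1}|^2-|u_k|^2\right)=2u_k\cdot v_k-|u_k|^2+o(1)=-u_k\cdot\xi_k+o(1).
\]
With Proposition~\ref{PropFree}(3) and Relation~\eqref{Vir}, it follows that
\begin{equation}\label{Diss}
k(\Delta_{k+1}-\Delta_k)=\lambda-k\gamma_k-\frac{u_k\cdot\xi_k}4+o(1)=-\frac{|\xi_k|^2}4+o(1).
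\end{equation}
The upper bound on $G$ then gives $k\Delta_{k+1}\le(k-1)\Delta_k+o(1)$, hence $\limsup\Delta_k\le0$. Since $G\ge0$, the sequence $(\Delta_k)$ converges to $0$. It remains to divide~\eqref{Diss} by $k$ and to sum between $k$ and $\rho k$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThLim}}
Relations~\eqref{GapExp}, \eqref{Locv} and~\eqref{Vir} give $kg_k=\Gamma(\xi_k)+o(1)$, where
\[
\Gamma(\xi)=\lambda-\frac12\,\xi\cdot\nabla\chi(\xi)-\frac12|\nabla\chi(\xi)|^2.
\]
Set
\begin{equation}\label{Kappa}
\kappa=\Gamma(0)=\lambda-\frac12|\nabla\chi(0)|^2.
\end{equation}
Since $\Gamma$ is continuous and $(\xi_k)$ is bounded, for each $\eps>0$ we have $|\Gamma(\xi_k)-\kappa|\le\eps+C_\eps|\xi_k|^2$. By Proposition~\ref{PropTilt},
\[
\lim_{k\to+\infty}\sum_{k\le j<\rho k}g_j=\kappa\log\rho.
\]
As $(g_k)$ is non-increasing, this implies
\[
\frac{\kappa\log\rho}{\rho-1}\le\liminf_{k\to+\infty}kg_k\le\limsup_{k\to+\infty}kg_k\le\frac{\kappa\log\rho}{1-1/\rho}.
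\]
Letting $\rho\to1$, we obtain $kg_k\to\kappa$.

Proposition~\ref{PropTilt} provides a subsequence along which $\xi_k\to0$. Along it, $k\gamma_k\to\lambda$ and $v_k\to\nabla\chi(0)$. Since $k\gamma_k=k\mu_k(h)+|v_k|^2$, we get $|\nabla\chi(0)|^2\le\lambda$, with equality if $h\equiv0$. Hence $\lambda/2\le\kappa\le\lambda$, and $\kappa=\lambda/2$ if $h\equiv0$. If $F$ is linear, one can take $\psi=0$, so that $\chi=0$ and $\kappa=\lambda$. If a minimizer has finite relative entropy, then $\Phi$ is bounded and $\lambda=0$. The last assertion is Lemma~\ref{LemPos} with $f=h$. Theorem~\ref{ThLim} is proved.

\section{Examples and the Gaussian Channel}\label{Appl}
\subsection{A Finite-Dimensional Reduction}
Let $\varphi$ be a continuous function from $\Theta$ to a Banach space $\mathcal E$, and let $F(\nu)=\nu(c)+R(\nu(\varphi))$ be convex, with first variation $F'(\nu)=c+\croc{R'(z_\nu),\varphi}$, where $z_\nu=\nu(\varphi)$. We write $z_*=z_{\mu_*}$.

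\begin{lemma}\label{LemRed}
Assume that $h$ is tame, and that there is a continuous scalar product $Q$ on $\mathcal E$ such that, for $\mu\in X$ and $f\in\mathcal E$,
\begin{equation}\label{Taylor}
\left|\croc{R'(z_\mu)-R'(z_*),f}-Q(z_\mu-z_*,f)\right|\le C\|z_\mu-z_*\|^2\|f\|.
\end{equation}
Assume also that either $\mathcal E$ has finite dimension and $\varphi$ is tame, or $\varphi$ is $C^\infty$ near $\Theta$ and the set $\mathcal Z=\{x\in\Theta:h(x)=0\}$ is finite. Then $F$ is tame.
\end{lemma}
\begin{proof}
There is a tame function $\psi$, with values in a finite-dimensional subspace $\mathcal E_0$ of $\mathcal E$, such that
\[
\|\varphi(x)-\psi(x)\|\le Ch(x),\qquad x\in\Theta.
\]
In the first case, take $\psi=\varphi$. In the second case, take $\psi=0$ if $\mathcal Z$ is empty. Otherwise, the \L ojasiewicz inequality gives $h\ge\mathrm{dist}(\cdot,\mathcal Z)^N/C$ for some $N$. We then take for $\psi$ a polynomial, with coefficients in $\mathcal E$, having the same Taylor expansion of order $N$ as $\varphi$ at each point of $\mathcal Z$.

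Equip $\mathcal E_0$ with the scalar product $Q$. Its norm is equivalent to $\|\cdot\|$ on $\mathcal E_0$. Since $\mu_*(h)=0$,
\begin{equation}\label{Zw}
\|z_\nu-z_*-w(\nu)\|\le C\gamma(\nu),\qquad\|z_\nu-z_*\|\le C\sqrt{\gamma(\nu)}.
\end{equation}
Relation~\eqref{Tame} follows from~\eqref{Taylor}, \eqref{Zw} and the identity
\[
\croc{F'(\mu),\nu-\mu_*}=\nu(h)+\croc{R'(z_\mu)-R'(z_*),z_\nu-z_*}.\qedhere
\]
\end{proof}
Proposition~\ref{PropEx} is the case where $Q$ is the Hessian of $R$ at $z_*$. For analytic data we obtain a dichotomy.

\begin{corollary}
In case (1) of Proposition~\ref{PropEx}, assume that $\Theta$ is a connected analytic manifold, $X=\mathcal P(\Theta)$, and $c$ and $\varphi$ are analytic. Then the limit $\kappa$ of Theorem~\ref{ThLim} is positive if and only if no minimizer has a density with respect to $\sigma$.
\end{corollary}
\begin{proof}
Let $\mathcal K$ be the convex hull of the range of $(h,\psi-\mu_*(\psi))$. If $0$ is in the relative interior of $\mathcal K$, this function has mean $0$ under some exponential tilt of $\mu_0$, see~\cite[Chapter~9]{BN}. This tilt is a minimizer with a bounded density, and $\kappa=0$.

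Otherwise, a supporting hyperplane gives a linear combination $f\ge0$ of its components which is not identically zero. As $f$ is analytic, $\sigma(f=0)=0$. We have $\nu(f)\le C\sqrt{\gamma(\nu)}$. Hence all minimizers are carried by $\{f=0\}$, and $\kappa\ge\lambda/2>0$ by Lemma~\ref{LemPos}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThBA}}
Let $\Theta=[-A,A]$, $X=\mathcal P(\Theta)$, $F=-I$ and $q_*=q_{\mu_*}$. We have
\[
F(\nu)=-\int H(W_x|q_*)\,\nu(\diff x)+R(q_\nu),\qquad R(q)=\int_\R q\log(q/q_*)\diff y.
\]
Up to a constant, $F'(\nu)(x)=-H(W_x|q_\nu)$, so that~\eqref{BA} is~\eqref{MD}. The data processing inequality gives $B(\nu,\mu)=H(q_\nu|q_\mu)\le H(\nu|\mu)$. The iterates thus form a mirror sequence.

We check the assumptions of Lemma~\ref{LemRed}. Since $|\log q_*(y)|\le C(1+y^2)$, the function $x\mapsto H(W_x|q_*)$ is analytic on $\R$. It tends to infinity with $|x|$, because $-\log q_*(y)\ge(|y|-A)^2/2$ for $|y|\ge A$. Hence $h$ is tame and has a finite set $\mathcal Z$ of zeros in $\Theta$. This is the argument of~\cite{Smith}.

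Let $\omega(y)=(2\pi)^{-1/2}e^{-(|y|+A)^2/2}$, so that $q_\nu\ge\omega$ for all $\nu\in X$. Let $\mathcal E$ be the Banach space with norm
\[
\|f\|=\left(\int_\R|f/\omega|^3\,\omega\diff y\right)^{1/3}.
\]
For $x$ in a compact set, each derivative of $W_x(y)/\omega(y)$ with respect to $x$ is bounded by $Ce^{C|y|}$. Hence $\varphi(x)=W_x$ is $C^\infty$ with values in $\mathcal E$. By H\"older's inequality, $Q(f_1,f_2)=\int f_1f_2/q_*$ is a continuous scalar product on $\mathcal E$. We have
\[
\croc{R'(q_\mu)-R'(q_*),f}=\int_\R f\log\frac{q_\mu}{q_*}\diff y,\qquad
\left|\log\frac{q_\mu}{q_*}-\frac{q_\mu-q_*}{q_*}\right|\le\frac{(q_\mu-q_*)^2}{2\omega^2},
\]
and~\eqref{Taylor} follows from H\"older's inequality. Therefore $F$ is tame and, by Theorem~\ref{ThLim}, $kg_k\to\kappa\in[\lambda/2,\lambda]$.

The functions $h$ and $\psi$ are Lipschitz and $D=1$, so that $\lambda\le1$ by Proposition~\ref{PropFree}. For the lower bound, let $f(x)=\prod_{z\in\mathcal Z}(x-z)^2$. There is a polynomial $P$ such that $f(x)=\int PW_x\diff y$, and integration against $P$ is continuous on $\mathcal E$. By~\eqref{Zw},
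\[
\nu(f)=\int_\R P\,(q_\nu-q_*)\diff y\le C\sqrt{\gamma(\nu)}.
\]
Since $\mu_0(f\le s)=O(\sqrt s)$, Lemma~\ref{LemPos} gives $\lambda\ge1/4$. Thus $1/8\le\kappa\le1$.

It remains to compute $\kappa$ in the non-degenerate case. Partition $\Theta$ into intervals $\Theta_z$, $z\in\mathcal Z$, according to the nearest zero of $h$. Set $m_z=\mu_*(\{z\})>0$ and
\[
N_z(t)=\int_{\Theta_z}e^{-th}\diff\mu_0,\qquad S(t)=\sum_{z\in\mathcal Z}m_z\log\frac{m_z}{N_z(t)}.
\]
By Laplace's method, $N_z(t)$ is of order $t^{-1/2}$ if $z$ is interior, and of order $t^{-1}$ otherwise. For any probability measure $\nu$,
\begin{equation}\label{Cells}
t\nu(h)+H(\nu|\mu_0)\ge\sum_{z\in\mathcal Z}\nu(\Theta_z)\log\frac{\nu(\Theta_z)}{N_z(t)},
\end{equation}
with equality if $\nu$ is proportional to $e^{-th}\mu_0$ on each $\Theta_z$. Let $\nu_t$ be the measure of this form with masses $(m_z)$. Under $\nu_t$ conditioned on $\Theta_z$, the second moment of $x-z$ is $O(1/t)$. Its mean is $O(1/t)$ on the boundary. At an interior zero its mean is $o(t^{-1/2})$, since the rescaled law converges, with its moments, to a centered Gaussian law. Thus $w(\nu_t)=o(t^{-1/2})$ and, for each $\xi$,
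\[
\Psi(t,\xi)\le E_t(\nu_t,\xi)=S(t)+o(1).
\]

Conversely, suppose that $t\gamma(\nu)\le C$. As $h\ge\mathrm{dist}(\cdot,\mathcal Z)^2/C$, we have
\[
\sum_{z\in\mathcal Z}\left(\nu(\Theta_z)-m_z\right)\psi(z)=w(\nu)+O(t^{-1/2})=O(t^{-1/2}).
\]
The vectors $\psi(z)=W_z$ are linearly independent, hence $\nu(\Theta_z)=m_z+O(t^{-1/2})$. The right-hand side of~\eqref{Cells} is therefore $S(t)+O(t^{-1/2}\log t)$. By Proposition~\ref{PropFree}(4), $\Psi(t)\ge S(t)-o(1)$.

We conclude that $\Psi(t)=S(t)+o(1)$ and that $\chi\le0=\chi(0)$, so that $\nabla\chi(0)=0$. Relation~\eqref{Kappa} gives
\[
\kappa=\lambda=\lim_{t\to+\infty}\frac{S(t)}{\log t}=\frac12\,\mu_*((-A,A))+\mu_*(\{-A,A\}).
\]
Theorem~\ref{ThBA} is proved.

\end{document}
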